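\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\G}{\boldsymbol G}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\PSI}{\boldsymbol\psi}
\newcommand{\RHO}{\boldsymbol\rho}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dc}{d_{\mathrm{cond}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bck}[1]{\langle #1\rangle}
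\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short route through the replica symmetric phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Efthymiou, Jaafari, Kang and Kapetanopoulos determined the limiting distribution of the free energy of a large class of sparse random factor graph models at all average degrees below the condensation threshold. We give a short proof of their theorem that starts from the variational definition of the threshold and uses only textbook probability. The main new step is a cross-validation inequality, which makes overlap concentration unnecessary. Two of the four original hypotheses are not needed, so the result also covers the diluted $k$-spin model with odd $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cavity method}
Place spins on the vertices of a sparse random hypergraph and let them interact along its edges. For such models the cavity method of statistical physics predicts a \emph{condensation threshold} $\dc$, given by a variational problem. At average degrees below $\dc$, in the \emph{replica symmetric phase}, the partition function of a symmetric model should match its expectation to exponential order \cite{pnas}. This was confirmed for a broad class of models in \cite{CKPZ}. The central theorem of Coja-Oghlan, Efthymiou, Jaafari, Kang and Kapetanopoulos \cite{CEJKK} is far more precise: given the number of edges, the free energy has bounded fluctuations, and short cycles account for all of them.

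Their proof imports the free energy formula of \cite{CKPZ}, extends it by discretisation, and deduces that two Gibbs samples have nearly uniform overlap. This permits a truncated second moment calculation. We show that the calculation needs less. It suffices that the likelihood ratios of two samples are not positively correlated on the exponential scale, and this follows from a single application of Jensen's inequality to an entropy bound. We prove the entropy bound directly, so no result of \cite{CEJKK} or \cite{CKPZ} is used.

\subsection{The diluted $k$-spin model}\label{sec:spin}
For an illustration, draw $\Po(dn/k)$ uniformly random $k$-tuples $a$ of vertices and give them independent standard Gaussian couplings $J_a$. For $k\ge3$, $\beta>0$ and $0<d<\dc$ the theorem below yields
\begin{equation}\label{eq:spin}
\ln\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\beta\sum_aJ_a\prod_{y\in a}\sigma(y)\Big)-n\ln2-\sum_a\ln\cosh(\beta J_a)\ \to\ 0\qquad\text{in probability.}
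\end{equation}
The hypotheses of \cite{CEJKK} hold for this model only if $k$ is even.

\section{Main results}

\subsection{Factor graphs}
Fix $k\ge2$, a set $\Omega$ of $q\geq2$ spins, and a distribution $P$ on a set $\Psi$ of \emph{weight functions} $\psi:\Omega^k\to(0,\infty)$. The symbol $\PSI$, with or without indices, denotes independent samples from $P$. Let $\xi=q^{-k}\sum_{\tau\in\Omega^k}\E[\PSI(\tau)]$.

A \emph{constraint} on a set $V$ of variables is a tuple $a=(y_1,\dots,y_k,\psi)\in V^k\times\Psi$. Its neighbours are $y_1,\dots,y_k$, and it gives $\sigma\in\Omega^V$ the weight $w_\sigma(a)=\psi(\sigma(y_1),\dots,\sigma(y_k))$. A \emph{factor graph} $G$ is a finite family of constraints on a set $V=V(G)$, which we also view as a bipartite multigraph. Put
\[
\psi_G(\sigma)=\prod_{a\in G}w_\sigma(a),\qquad Z(G)=\sum_{\sigma\in\Omega^{V}}\psi_G(\sigma).
\]
Let $V_n=\{x_1,\dots,x_n\}$ and let $\nu$ be the product of the uniform distribution on $V_n^k$ and $P$. The random factor graph $\G=\G_{n,d}$ consists of $\vm\sim\Po(dn/k)$ independent samples from $\nu$. Let $\fS$ be the event that each constraint has $k$ distinct neighbours and that no two have the same set of neighbours.

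Write $\cP(\Omega)$ for the set of distributions on $\Omega$ and $\cP^2(\Omega)$ for the set of distributions on $\cP(\Omega)$. Those with uniform barycentre form $\cP^2_*(\Omega)$. Uniform distributions are denoted by $\bar\rho$. We make three assumptions.
\begin{description}
\item[SYM] $\sum_{\tau:\tau_i=\omega}\psi(\tau)=q^{k-1}\xi$ for all $\psi\in\Psi$, $i\le k$, $\omega\in\Omega$, and $P$ is invariant under permuting the $k$ arguments.
\item[BAL] The function $\phi(\mu)=\sum_{\tau\in\Omega^k}\E[\PSI(\tau)]\prod_{i}\mu(\tau_i)$ on $\cP(\Omega)$ is maximised at $\bar\rho$.
\item[LOG] $\E[\max_\tau|\ln\PSI(\tau)|]<\infty$.
\end{description}

\subsection{Results}
Let $\Lambda(x)=x\ln x$. With $\gamma\sim\Po(d)$ and samples $\RHO_{i,j}$ from $\pi\in\cP_*^2(\Omega)$, all independent, define
\begin{align}
\cB(d,P,\pi)&=\E\bigg[\frac1{q\xi^\gamma}\Lambda\Big(\sum_{\omega\in\Omega}\prod_{i=1}^\gamma\sum_{\tau:\tau_k=\omega}\PSI_i(\tau)\prod_{j<k}\RHO_{i,j}(\tau_j)\Big)
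-\frac{d(k-1)}{k\xi}\Lambda\Big(\sum_{\tau}\PSI_1(\tau)\prod_{j\le k}\RHO_{1,j}(\tau_j)\Big)\bigg],\label{eq:Bethe}\\
\dc&=\inf\Big\{d>0:\sup_{\pi\in\cP^2_*(\Omega)}\cB(d,P,\pi)>\ln q+\frac dk\ln\xi\Big\}.\nonumber
\end{align}
The limit law is expressed through the $q\times q$ matrices
\[
\Phi_\psi(\omega,\omega')=q^{1-k}\xi^{-1}\sum_{\tau:\tau_1=\omega,\,\tau_2=\omega'}\psi(\tau),\qquad\Phi=\E[\Phi_{\PSI}].
\]
We write $\mathrm{Eig}(\Phi)$ for the spectrum of $\Phi$, with multiplicities, and set $\kappa=d(k-1)$ and $\lambda_l=\kappa^l/(2l)$.

\begin{theorem}\label{thm:main}
Assume {\bf SYM}, {\bf BAL} and {\bf LOG} and let $0<d<\dc$. With $K_l\sim\Po(\lambda_l)$ independent of each other and of the $\PSI_{l,i,j}$, let
\[
\cK=\sum_{l\ge1}\cK_l,\qquad\cK_l=\lambda_l\big(1-\tr(\Phi^l)\big)+\sum_{i=1}^{K_l}\ln\tr\prod_{j=1}^l\Phi_{\PSI_{l,i,j}}.
\]
Then $\E|\cK|\le\sum_l\E|\cK_l|<\infty$, and as $n\to\infty$,
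\begin{equation}\label{eq:main}
\ln Z(\G)-n\ln q-\vm\ln\xi+\frac12\sum_{\lambda\in\mathrm{Eig}(\Phi)\setminus\{1\}}\ln(1-\kappa\lambda)\ \to\ \cK\qquad\text{in distribution.}
\end{equation}
Given $\fS$, the left side converges in distribution to the variable $\cK'$ obtained from $\cK$ by setting $K_1=0$ and, if $k=2$, also $K_2=0$. Moreover, $\E|\cK'|<\infty$.
\end{theorem}

This is \cite[Theorem~2.4]{CEJKK}, with one constant corrected (Remark~\ref{rem:const}) and with weaker hypotheses. The original also requires that $\phi$ be concave, tail bounds stronger than {\bf LOG}, and two convexity-type conditions called {\bf POS} and {\bf MIN}.

Contiguity follows as well. In the \emph{teacher-student model} $\G^*$ one picks $\sigma^*\in\Omega^{V_n}$ uniformly and then draws $\vm$ independent constraints from the distribution proportional to $w_{\sigma^*}\nu$.

\begin{corollary}\label{cor:contig}
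Under the assumptions of Theorem~\ref{thm:main}, $\G$ and $\G^*$ are mutually contiguous.
\end{corollary}

\subsection{An example}
For the model of Section~\ref{sec:spin} take $\Omega=\{\pm1\}$ and
\[
\PSI(\tau)=1+\tanh(\beta J)\tau_1\cdots\tau_k=\exp(\beta J\tau_1\cdots\tau_k)/\cosh(\beta J).
\]
Then {\bf SYM} holds with $\xi=1$, the function $\phi$ is constant, and $|\ln\PSI(\tau)|\le2\beta|J|$. For $k\ge3$ every entry of $\Phi_{\PSI}$ equals $1/2$. Hence $\cK=0$ and \eqref{eq:main} becomes \eqref{eq:spin}.

\begin{remark}\label{rem:const}
The arXiv version of \cite{CEJKK} has $(n+\frac12)\ln q$ where \eqref{eq:main} has $n\ln q$. The latter is correct: in the example with $k=4$ we have $\E[Z(\G)]=2^n$, so $2^{-n}Z(\G)$ cannot tend to $\sqrt2$. The proof of \cite[Proposition~7.1]{CEJKK} replaces a lattice sum by an integral without dividing by the covolume $\sqrt q$ of $\{x\in\mathbb Z^q:\sum_ix_i=0\}$.
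\end{remark}

\subsection{Discussion and related work}
We retain the outline of \cite{CEJKK}: study the planted model, truncate the second moment, and explain the variance by short cycles. The last step is the small subgraph conditioning method of Robinson and Wormald \cite{RW} and Janson \cite{Janson}. The idea of obtaining the Kesten-Stigum bound by perturbing $\cB$ around the uniform distribution is also from \cite{CEJKK}.

The closest later works all truncate by means of overlap concentration. Coja-Oghlan, Kapetanopoulos and M\"uller \cite{CKM} treat hard constraints with finite $\Psi$; their free energy formula below $\dc$ already avoids {\bf POS}, but assumes {\bf MIN}. Mossel, Sly and Sohn \cite{MSS} find the limit law of the likelihood ratio below the weak recovery threshold, rather than below the variational threshold $\dc$. We follow them in working with the likelihood ratio. Chen, Wang and Zhang \cite{CWZ} treat antiferromagnetic models on random regular graphs.

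The present proof is shorter for the following reasons.
\begin{itemize}
\item Proposition~\ref{prop:cv} replaces overlap concentration, and with it the couplings, the derivative formula and the condition {\bf MIN} of \cite[Section~6]{CEJKK}. Testing an estimator on held-out edges is a known device; Ding, Hua, Slot and Steurer \cite{DHSS} use it to reduce detection to recovery in the block model. Here we use it to bound the exponent of the second moment itself.
\item Only one inequality from the free energy formula of \cite{CKPZ} is needed. As in that paper, we obtain it from the Aizenman-Sims-Starr scheme \cite{ASS} and pinning \cite{Montanari,RT}; see \cite{DM,PP} for related arguments. For Poisson likelihood ratios the cavity step is an exact chain rule, so no concentration of the free energy is required.
\item The Kesten-Stigum bound reduces to counting pairs of leaves in a star. Neither fourth derivatives nor a special eigenvector are involved.
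\item The set $\Psi$ is never discretised.
\end{itemize}
We do not revisit the results of \cite{CEJKK} on overlaps, on reconstruction, or on the regime $d>\dc$.

\section{Proof strategy}\label{sec:strategy}

\noindent\emph{From now on we assume {\bf SYM}, {\bf BAL} and {\bf LOG} and fix $0<d<D<\dc$.}

\medskip\noindent
Dividing all weight functions by $\xi$ divides $Z(\G)$ by $\xi^{\vm}$ and changes neither $\Phi_\psi$ nor $\dc$ (see Section~\ref{sec:start}). So we assume $\xi=1$. By {\bf SYM} all weights are then at most $C_0=q^{k-1}$. Put $N=dn/k$ and $\bar Z(G)=q^{-|V(G)|}Z(G)$. We write $\E_\sigma$ and $\E_{\sigma,\tau}$ for averages over independent uniform assignments. The empirical distribution of the spins of $\sigma$ is $\rho_\sigma$, and that of the pairs $(\sigma(x),\tau(x))$ is $\rho_{\sigma,\tau}$. Vectors and matrices carry the Euclidean (Frobenius) inner product and norm.

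\subsection{Planting}
Let $\Gamma$ be a Poisson process with finite intensity measure $\alpha$, and let $w>0$ be bounded. Then
\[
\cL_w(\Gamma)=\exp\Big(-\int(w-1)\dd\alpha\Big)\prod_{a\in\Gamma}w(a)
\]
is the density of the Poisson process with intensity $w\alpha$ relative to $\Gamma$. It is multiplicative under unions of independent processes. Since $\E\prod_{a\in\Gamma}w(a)=\exp\int(w-1)\dd\alpha$, we have
\begin{equation}\label{eq:pair}
\E[\cL_w(\Gamma)\cL_{w'}(\Gamma)]=\exp\int(w-1)(w'-1)\dd\alpha.
\end{equation}

The graph $\G$ is a Poisson process with intensity $N\nu$. Abbreviate $\cL_\sigma=\cL_{w_\sigma}$. Under $\pr$, let $\sigma^*$ be a uniform assignment independent of $\G$. The \emph{planted law} $\pr^*$ has density $\cL_{\sigma^*}(\G)$ relative to $\pr$. Under $\pr^*$ the assignment $\sigma^*$ is still uniform, and given $\sigma^*$ the graph has intensity $Nw_{\sigma^*}\nu$. The graph alone has density $L(\G)=\E_\sigma\cL_\sigma(\G)$. We write $\bck{\,\cdot\,}_{\G}$ for the average over independent samples $\sigma,\tau$ from the posterior of $\sigma^*$ given $\G$, which is proportional to $\cL_\sigma(\G)$. The link with the partition function is
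\begin{equation}\label{eq:g}
\psi_{\G}(\sigma)=g(\sigma)\cL_\sigma(\G),\qquad g(\sigma)=\exp\big(N(\phi(\rho_\sigma)-1)\big)\le1,
\end{equation}
where the inequality is {\bf BAL}. The definition of $\dc$ bounds the relative entropy of the planted graph at degree $D$.

\begin{proposition}\label{prop:entropy}
We have $H_n:=\E[\Lambda(L(\G_{n,D}))]=o(n)$.
\end{proposition}

\subsection{Cross-validation}
By \eqref{eq:pair},
\[
\E[\cL_\sigma(\G)\cL_\tau(\G)]=e^{NF(\sigma,\tau)},\qquad\text{where}\quad F(\sigma,\tau)=\int(w_\sigma-1)(w_\tau-1)\dd\nu.
\]
So only pairs for which $F$ is positive can inflate the second moment. But if a posterior sample $\tau$ had $F(\sigma^*,\tau)>\eps$, it would help to predict the constraints that arrive between degrees $d$ and $D$. Proposition~\ref{prop:entropy} forbids this.

\begin{proposition}\label{prop:cv}
For every $\eps>0$ we have $\E^*\bck{\one\{F(\sigma,\tau)>\eps\}}_{\G}\to0$.
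\end{proposition}

Accordingly, we define
\[
\cZ=\big(\E_{\sigma,\tau}[\psi_{\G}(\sigma)\psi_{\G}(\tau)\one\{F(\sigma,\tau)\le\eps\}]\big)^{1/2}.
\]
By \eqref{eq:g} we have $0\le\bar Z(\G)-\cZ\le(\bar Z(\G)^2-\cZ^2)^{1/2}\le L(\G)\bck{\one\{F>\eps\}}_{\G}^{1/2}$. Therefore
\begin{equation}\label{eq:trunc}
\E|\bar Z(\G)-\cZ|\le\big(\E^*\bck{\one\{F>\eps\}}_{\G}\big)^{1/2}\to0.
\end{equation}

\subsection{The Kesten-Stigum bound and the second moment}
By {\bf SYM} each $\Phi_\psi$ is doubly stochastic, and $\Phi_{\PSI}^\top$ has the same law as $\Phi_{\PSI}$. Let
\[
A_j=\Phi_{\PSI_j}-q^{-1}\one\one^\top,\qquad A=\E[A_1],\qquad\Xi=\E[A_1\otimes A_1].
\]
Thus $\Xi$ acts on $q\times q$ matrices by $\Xi S=\E[A_1SA_1^\top]$. Both $A$ and $\Xi$ are self-adjoint, and $A_j\one=A_j^\top\one=0$. Hence
\begin{equation}\label{eq:Y}
Y_l:=\tr(\Phi_{\PSI_1}\cdots\Phi_{\PSI_l})=1+\tr(A_1\cdots A_l),\qquad\E[Y_l]=\tr(\Phi^l),\qquad\E[(Y_l-1)^2]=\tr(\Xi^l).
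\end{equation}

\begin{proposition}\label{prop:KS}
We have $\E\|A_1\cdots A_l\|^2\le q(D(k-1))^{-l}$ for all $l\ge0$. All eigenvalues of $\kappa\Xi$ lie in $[-d/D,d/D]$.
\end{proposition}

With this bound the moments follow from the central limit theorem. Set
\[
c_1=\det(\id-\kappa A)^{-1/2}=\prod_{\lambda\in\mathrm{Eig}(\Phi)\setminus\{1\}}(1-\kappa\lambda)^{-1/2},\qquad c_2=\det(\id-\kappa\Xi)^{-1/2}.
\]

\begin{proposition}\label{prop:moments}
The matrix $A$ is negative semidefinite, $\ln g(\sigma^*)$ converges in distribution, and $\E_\sigma g(\sigma)\to c_1$. For small enough $\eps>0$ we have $\limsup_n\E[\cZ^2]\le c_1^2c_2$.
\end{proposition}

\subsection{Short cycles}
An \emph{$l$-cycle} is a set $C$ of $l$ constraints that have exactly $l(k-1)$ distinct neighbours in total and lie on a common cycle of length $2l$ in the bipartite multigraph. We regard $C$ as a factor graph on these neighbours. Let
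\[
W_{n,\ell}=\exp\Big(\sum_{l\le\ell}\lambda_l\big(1-\tr(\Phi^l)\big)\Big)\prod_{C:|C|\le\ell}\bar Z(C),\qquad W_\ell=\exp(\cK_1+\dots+\cK_\ell),
\]
where the product is over the cycles of $\G$. Let $\fS_\infty$ be the event $\{K_1+\one\{k=2\}K_2=0\}$.

\begin{proposition}\label{prop:cycles}
For every $\ell\ge2$ and every bounded continuous $\varphi$,
\begin{enumerate}
\item[(i)] $\E[\varphi(W_{n,\ell})]\to\E[\varphi(W_\ell)]$,
\item[(ii)] $\E[\bar Z(\G)\varphi(W_{n,\ell})]\to c_1\E[W_\ell\varphi(W_\ell)]$,
\item[(iii)] $\pr[\fS]\to\pr[\fS_\infty]>0$ and $\E[\varphi(W_{n,\ell})\mid\fS]\to\E[\varphi(W_\ell)\mid\fS_\infty]$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:limit}
We have $\sum_l\E|\cK_l|<\infty$, $\E[W_\ell]=1$ and $\lim_{\ell\to\infty}\E[W_\ell^2]=c_2$.
\end{proposition}

\subsection{Small subgraph conditioning}
It remains to expand a square.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
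Fix $\eps$ as in Proposition~\ref{prop:moments} and let $B>0$. By \eqref{eq:trunc} and Propositions~\ref{prop:moments} and~\ref{prop:cycles},
\[
\limsup_{n\to\infty}\E\big[(\cZ/c_1-W_{n,\ell}\wedge B)^2\big]\le c_2-2\E[W_\ell(W_\ell\wedge B)]+\E[(W_\ell\wedge B)^2]\le c_2-\E[(W_\ell\wedge B)^2].
\]
Also $\limsup_n\pr[W_{n,\ell}>B]\le\pr[W_\ell\ge B]$. Let $B\to\infty$ and then $\ell\to\infty$. Markov's inequality, \eqref{eq:trunc} and Proposition~\ref{prop:limit} give
\begin{equation}\label{eq:approx}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\pr\big[|\bar Z(\G)/c_1-W_{n,\ell}|>\delta\big]=0\qquad\text{for every }\delta>0.
\end{equation}
Now $W_{n,\ell}\to W_\ell$ in distribution, and $W_\ell\to e^{\cK}>0$ almost surely. Hence $\bar Z(\G)/c_1\to e^{\cK}$ in distribution, and taking logarithms yields \eqref{eq:main}.

Since $\pr[\fS]$ has a positive limit, \eqref{eq:approx} also holds given $\fS$. By Proposition~\ref{prop:cycles}(iii) the conditional limit law is that of $\cK$ given $\fS_\infty$. This is the law of $\cK'$, and $\E|\cK'|\le\E|\cK|/\pr[\fS_\infty]<\infty$.
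\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contig}]
Let $\hat\pr$ have density $g(\sigma^*)/\E_\sigma g(\sigma)$ relative to $\pr^*$. This density is bounded and its logarithm is tight, so $\hat\pr$ and $\pr^*$ are mutually contiguous. By \eqref{eq:g}, the graph under $\hat\pr$ has density $\bar Z(\G)/\E_\sigma g(\sigma)$ relative to $\pr$. This converges in distribution to $e^{\cK}$, which is positive and has mean one by Proposition~\ref{prop:limit}. By Le Cam's first lemma these two graph laws are mutually contiguous. Finally, given $\sigma^*$, the graph under $\pr^*$ differs from $\G^*$ only in having $\Po(N+\ln g(\sigma^*))$ constraints instead of $\Po(N)$. As $\ln g(\sigma^*)$ is tight, the total variation distance is $o(1)$.
\end{proof}

\subsection*{Organization}
Section~\ref{sec:start} rewrites the condition $D<\dc$. From it we derive Proposition~\ref{prop:KS} in Section~\ref{sec:KS} and Propositions~\ref{prop:entropy} and~\ref{prop:cv} in Section~\ref{sec:planted}. Sections~\ref{sec:moments}, \ref{sec:cycles} and~\ref{sec:limit} prove Propositions~\ref{prop:moments}, \ref{prop:cycles} and~\ref{prop:limit}, respectively.

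\section{Getting started}\label{sec:start}

Condition {\bf SYM} says that $q^{1-k}\psi(\tau)$ is a Markov kernel from any one coordinate of $\tau$ to the others. Hence, if the factor graph $T$ is a tree, then $\mu_T=q^{-|V(T)|}\psi_T$ is a probability distribution with uniform marginals. Under $\mu_T$ the spins along any path form a Markov chain. If the weight functions are independent samples from $P$, then its transition matrices are independent copies of $\Phi_{\PSI}$.

Given a set $U\subset V(T)$ and independent samples $(\RHO_y)_{y\in U}$ from $\pi\in\cP^2(\Omega)$, consider
\begin{equation}\label{eq:X}
X=\sum_\sigma\mu_T(\sigma)\prod_{y\in U}q\RHO_y(\sigma(y)).
\end{equation}
We need two cases, both with weight functions drawn from $P$.
\begin{itemize}
\item For $X_\star$, the tree is a star: $\gamma\sim\Po(D)$ constraints share one central variable, and $U$ consists of their other $\gamma(k-1)$ neighbours.
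\item For $X_e$, the tree is a single constraint and $U$ consists of its $k$ neighbours.
\end{itemize}
If $\pi\in\cP_*^2(\Omega)$, then $X$ has mean one given $T$. Before normalisation, the two arguments of $\Lambda$ in \eqref{eq:Bethe} at degree $D$ are $q\xi^\gamma X_\star$ and $\xi X_e$. The identity
\begin{equation}\label{eq:Leibniz}
\Lambda(xy)=x\Lambda(y)+y\Lambda(x)
\end{equation}
therefore shows that $\cB(D,P,\pi)-\ln q-\frac Dk\ln\xi$ equals
\[
b(\pi):=\E[\Lambda(X_\star)]-\frac{D(k-1)}k\E[\Lambda(X_e)].
\]
In particular, normalisation does not affect $\dc$. All we shall use about $D<\dc$ is that
\begin{equation}\label{eq:b}
b(\pi)\le0\qquad\text{for all }\pi\in\cP^2_*(\Omega).
\end{equation}

\section{The Kesten-Stigum bound}\label{sec:KS}

\begin{proof}[Proof of Proposition~\ref{prop:KS}]
Write $\kappa_D=D(k-1)$. Let $S$ be a symmetric positive semidefinite matrix with $S\one=0$. Apply $S^{1/2}$ to a vector of independent uniform signs to obtain a bounded centred random vector $u\perp\one$ with covariance $S$. For small $t>0$ the law $\pi_t$ of $(\one+tu)/q$ belongs to $\cP_*^2(\Omega)$.

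Substitute $q\RHO_y=\one+tu_y$ into \eqref{eq:X}. The linear term vanishes because $\mu_T$ has uniform marginals. So
\[
X=1+t^2Q+O(t^3),\qquad Q=\frac1q\sum_{\{y,z\}\subset U}u_y^\top M_{yz}u_z,
\]
where $M_{yz}$ is the transition matrix from $y$ to $z$. The error term is uniform over trees of a given size. Given $T$, the summands of $Q$ are orthogonal, since the $u_y$ are independent and centred. If the path from $y$ to $z$ passes through $j$ constraints, then, as $u_y,u_z\perp\one$,
\[
\E[(u_y^\top M_{yz}u_z)^2]=\E[(u_y^\top A_1\cdots A_ju_z)^2]=\bck{S,\Xi^jS}.
\]
A single constraint has $\binom k2$ pairs, all with $j=1$. The star has on average $D\binom{k-1}2$ pairs with $j=1$ and $\kappa_D^2/2$ pairs with $j=2$.

Since $\E[X]=1$, we have $\E[\Lambda(X)]=\E[h(X)]$ for $h(x)=\Lambda(x)-x+1\ge0$. Moreover, $t^{-4}h(X)\to Q^2/2$ as $t\to0$. Apply Fatou's lemma to $X_\star$ and bounded convergence to $X_e$. By \eqref{eq:b},
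\[
0\ge\liminf_{t\to0}\frac{2q^2b(\pi_t)}{t^4}
\ge\Big(D\binom{k-1}2-\frac{\kappa_D}k\binom k2\Big)\bck{S,\Xi S}+\frac{\kappa_D^2}2\bck{S,\Xi^2S}
=\frac{\kappa_D}2\big(\kappa_D\|\Xi S\|^2-\bck{S,\Xi S}\big).
\]
Cauchy-Schwarz now gives $\|\Xi S\|\le\|S\|/\kappa_D$. The matrix $\Xi S$ is again positive semidefinite and annihilates $\one$, so we can iterate. Starting from the projection $\Pi=\id-q^{-1}\one\one^\top$, we obtain
\[
\E\|A_1\cdots A_l\|^2=\bck{\Pi,\Xi^l\Pi}\le q\kappa_D^{-l}\qquad(l\ge1).
\]
The case $l=0$ reads $\|\id\|^2=q$. Finally, \eqref{eq:Y} yields $\tr(\Xi^l)\le q\,\E\|A_1\cdots A_l\|^2\le q^2\kappa_D^{-l}$. As $\Xi$ is self-adjoint, letting $l\to\infty$ through even values shows that its spectral radius is at most $1/\kappa_D$.
\end{proof}

\section{The planted model}\label{sec:planted}

\subsection{Proof of Proposition~\ref{prop:entropy}}
Fix an integer $\Theta\geq1$ and let $\theta$ be uniform on $\{0,\dots,\Theta-1\}$, independently of everything else. We reveal the spins of $\sigma^*$ on $V_\theta$. For $n\ge\Theta$ let
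\[
L_\theta(G)=\E_\sigma[\cL_\sigma(G)\mid\sigma=\sigma^*\text{ on }V_\theta],\qquad H_{n,\Theta}=\E[\Lambda(L_\theta(\G_{n,D}))].
\]
Jensen's inequality gives $0\le H_n\le H_{n,\Theta}<\infty$. So it suffices to prove
\begin{equation}\label{eq:ASS}
\limsup_{\Theta\to\infty}\limsup_{n\to\infty}\,(H_{n+1,\Theta}-H_{n,\Theta})\le0.
\end{equation}

\subsubsection*{The chain rule}
In $\G_{n,D}$ each $k$-tuple carries constraints at rate $D/(kn^{k-1})$. Let $\G'$ be the graph on $V_n$ with the smaller rate $D/(k(n+1)^{k-1})$. Then
\[
\G_{n,D}=\G'\cup\Gamma^-,\qquad\G_{n+1,D}=\G'\cup\Gamma^+
\]
for Poisson processes $\Gamma^\pm$ independent of $\G'$. Here $\Gamma^-$ consists of $\Po(D(k-1)/k+o(1))$ samples from $\nu$, and $\Gamma^+$ consists of the $\Po(D+o(1))$ constraints adjacent to $x_{n+1}$.

Let $\bck{\,\cdot\,}$ average over $\sigma\in\Omega^{V_{n+1}}$ drawn from the posterior given $\G'$ and the revealed spins. Under this posterior $\sigma(x_{n+1})$ is uniform and independent of the other spins. We have $L_\theta(\G'\cup\Gamma^\pm)=L_\theta(\G')\bck{\cL_\sigma(\Gamma^\pm)}$, and the second factor has mean one over $\Gamma^\pm$. By \eqref{eq:Leibniz},
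\begin{equation}\label{eq:chain}
H_{n+1,\Theta}-H_{n,\Theta}=\E'\big[\Lambda(\bck{\cL_\sigma(\Gamma^+)})-\Lambda(\bck{\cL_\sigma(\Gamma^-)})\big].
\end{equation}
Under $\E'$ the pair $(\sigma^*,\G')$ has the planted law, while $\Gamma^\pm$ remain independent of it with their original laws. A posterior sample is distributed like $\sigma^*$, that is, uniformly. Hence
\begin{equation}\label{eq:balanced}
\E'\bck{\|\rho_\sigma-\bar\rho\|}=O(n^{-1/2}).
\end{equation}

\subsubsection*{Pinning}
Let $s_i\in[0,\ln q]$ be the conditional entropy of $\sigma^*(x_{i+1})$ given $\G'$ and $\sigma^*(x_1),\dots,\sigma^*(x_i)$ under the planted law. This law is invariant under relabelling $V_n$. Take any $r$ distinct variables in $V_n\setminus V_\Theta$. The expected relative entropy of their joint law under $\bck{\,\cdot\,}$ with respect to the product of their marginals is then
\[
\frac1\Theta\sum_{i=0}^{\Theta-1}\sum_{j=0}^{r-1}(s_i-s_{i+j})\le\frac{r^2\ln q}\Theta,
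\]
because the sum on $i$ telescopes. By Pinsker's inequality, the expected total variation distance between the two laws is at most $r\sqrt{(\ln q)/\Theta}$.

\subsubsection*{Identifying the increment}
We make two replacements in \eqref{eq:chain}. Before and after each, the arguments of $\Lambda$ are $O(C_0^{|\Gamma^\pm|})$. As $|\Gamma^\pm|$ is Poisson with a convergent mean, large values of $|\Gamma^\pm|$ are negligible uniformly in $n$ and $\Theta$. We may thus fix $|\Gamma^\pm|$. Then $\Lambda$ is uniformly continuous on the relevant range, and it suffices to approximate its arguments in $L^1$.

First, by {\bf SYM} the exponential factor in $\cL_\sigma(\Gamma^\pm)$ is $\exp(O(\|\rho_\sigma-\bar\rho\|+1/n))$. By \eqref{eq:balanced} we may therefore replace $\cL_\sigma(\Gamma^\pm)$ by $\psi_{\Gamma^\pm}(\sigma)$.

Second, with probability $1-o(1)$ each constraint of $\Gamma^+$ contains $x_{n+1}$ just once. Given this, the neighbours of $\Gamma^\pm$ in $V_n$ are independent and uniform. With probability $1-o(1)$ they are distinct and avoid $V_\Theta$. By the pinning bound we may replace their joint posterior by the product of its marginals. Given the posterior, the marginals at independent uniform variables are independent samples from the empirical distribution $\pi_n$ of the $n$ marginals on $V_n$.

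Comparing with \eqref{eq:X}, we find that \eqref{eq:chain} equals $\E'[\tilde b(\pi_n)]$, up to an error that vanishes as $n\to\infty$ and then $\Theta\to\infty$. Here
\[
\tilde b(\pi)=\E[\Lambda(X_\star)]-\E[\Lambda(X_{e,1}\cdots X_{e,\gamma'})],
\]
with independent copies $X_{e,i}$ of $X_e$ and an independent $\gamma'\sim\Po(D(k-1)/k)$.

On $\cP^2_*(\Omega)$ we have $\tilde b=b\le0$ by \eqref{eq:Leibniz} and \eqref{eq:b}. The same Poisson tail bound shows that $\tilde b$ is weakly continuous on the compact space $\cP^2(\Omega)$. Hence $\tilde b$ is bounded, and for each $\delta>0$ we have $\tilde b(\pi)\le\delta$ once the barycentre of $\pi$ is close enough to $\bar\rho$. By \eqref{eq:balanced} the barycentre of $\pi_n$ tends to $\bar\rho$ in probability. So $\limsup_n\E'[\tilde b(\pi_n)]\le0$, which proves \eqref{eq:ASS}. \qed

\subsection{Proof of Proposition~\ref{prop:cv}}
Write $\G_{n,D}=\G\cup\Gamma$, where $\Gamma$ is an independent Poisson process with intensity $N'\nu$ and $N'=(D-d)n/k$. Extend $\pr^*$ by planting $\sigma^*$ in both parts. Under either law, draw $\tau$ from the posterior given $\G$ alone. For $0<t\le1/2$ we test $\tau$ on the remaining constraints by means of
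\[
\cT=\cL_{1+t(w_\tau-1)}(\Gamma).
\]
Under $\pr$ the process $\Gamma$ is independent of $\tau$, so $\E[\cT]=1$. The triple $(\G,\Gamma,\tau)$ under $\pr^*$ has density $L(\G_{n,D})$ relative to $\pr$. Jensen's inequality therefore gives
\begin{equation}\label{eq:DV}
\E^*[\ln(1+\cT)]-H_n=\E^*\Big[\ln\frac{1+\cT}{L(\G_{n,D})}\Big]\le\ln\E[1+\cT]=\ln2.
\end{equation}
Under $\pr^*$ and given $\sigma^*,\tau$, the process $\Gamma$ has intensity $N'w_{\sigma^*}\nu$. Since $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$,
\[
\E^*[\ln\cT\mid\sigma^*,\tau]=N'\int\Big(w_{\sigma^*}\ln\big(1+t(w_\tau-1)\big)-t(w_\tau-1)\Big)\dd\nu\ge N'\big(tF(\sigma^*,\tau)-C_0^3t^2\big).
\]
As $\ln(1+\cT)\ge\max\{0,\ln\cT\}$, this bound and \eqref{eq:DV} yield
\[
\E^*[\max\{0,F(\sigma^*,\tau)\}]\le C_0^3t+\frac{H_n+\ln2}{tN'}.
\]
By Proposition~\ref{prop:entropy} the right side vanishes as $n\to\infty$ and then $t\to0$. Given $\G$, the assignments $\sigma^*$ and $\tau$ are independent posterior samples, so Markov's inequality completes the proof. \qed

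\section{Moment calculations}\label{sec:moments}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
With $f=\PSI-1$ we have
\[
\phi(\mu)-1=\sum_{s\in\Omega^k}\E[f(s)]\prod_{i=1}^k\mu(s_i),\qquad
F(\sigma,\tau)=\sum_{s,s'\in\Omega^k}\E[f(s)f(s')]\prod_{i=1}^k\rho_{\sigma,\tau}(s_i,s_i').
\]
By {\bf SYM}, averaging $f$ over all but one coordinate gives $0$. Averaging over all but two gives a matrix distributed as $qA_1$. Substituting $\mu=\bar\rho+z$ and $\rho_{\sigma,\tau}=\bar\rho+\Delta$ and multiplying out, we get
\begin{equation}\label{eq:Taylor}
\phi(\mu)-1=\binom k2q\bck{z,Az}+O(\|z\|^3),\qquad F=\binom k2q^2\bck{\Delta,\Xi\Delta}+O(\|\Delta\|^3).
\end{equation}
Since $A\one=0$, the first formula and {\bf BAL} show that $A$ is negative semidefinite.

Let $\sigma,\tau$ be independent and uniform. By the central limit theorem, $R_n=q\sqrt n\,\Delta$ converges in distribution to a standard Gaussian $R$ on the space of matrices whose entries sum to zero. Its components $\zeta=R\one/\sqrt q$, $\zeta'=R^\top\one/\sqrt q$ and $\Pi R\Pi$ are independent standard Gaussians on $\one^\perp$, $\one^\perp$ and $\one^\perp\otimes\one^\perp$. The form $\bck{R,\Xi R}$ depends only on the last of these. By \eqref{eq:Taylor},
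\begin{equation}\label{eq:CLT}
\big(\ln g(\sigma),\ln g(\tau),NF\big)\ \to\ \frac\kappa2\big(\bck{\zeta,A\zeta},\bck{\zeta',A\zeta'},\bck{R,\Xi R}\big)\qquad\text{in distribution.}
\end{equation}
The exponentials of the three limits have means $c_1$, $c_1$ and $c_2$, the last by Proposition~\ref{prop:KS}. As $g\le1$, we obtain $\E_\sigma g(\sigma)\to c_1$.

For any $\delta>0$, \eqref{eq:pair} and \eqref{eq:g} give
\begin{equation}\label{eq:split}
\E[\cZ^2]=\E_{\sigma,\tau}\big[g(\sigma)g(\tau)e^{NF}\one\{F\le\eps\}\big]\le\E_{\sigma,\tau}\big[g(\sigma)g(\tau)e^{NF}\one\{\|\Delta\|\le\delta\}\big]+e^{\eps N}\pr[\|\Delta\|>\delta].
\end{equation}
Fix $d/D<\beta_1<\beta_2<1$ and take $\delta$ small. On $\{\|\Delta\|\le\delta\}$, Proposition~\ref{prop:KS} and \eqref{eq:Taylor} give $NF\le\beta_1\|R_n\|^2/2$. In the same range Stirling's formula gives
\[
\pr[R_n=x]=O(n^{-(q^2-1)/2})\exp(-\beta_2\|x\|^2/2).
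\]
The values $x$ lie in a translate of a fixed $(q^2-1)$-dimensional lattice scaled by $n^{-1/2}$. Hence $e^{NF}\one\{\|\Delta\|\le\delta\}$ is bounded in $L^p$ for $1<p<\beta_2/\beta_1$. By \eqref{eq:CLT} and uniform integrability, the first term on the right of \eqref{eq:split} tends to $c_1^2c_2$. By Hoeffding's inequality $\pr[\|\Delta\|>\delta]$ is exponentially small in $n$, so the second term tends to $0$ if $\eps$ is small enough.
\end{proof}

\section{Cycle census}\label{sec:cycles}

Let $\alpha$ be the measure on $\{1,\dots,\ell\}\times[0,q]$ given by $\alpha(\{l\}\times\cdot\,)=\lambda_l\pr[Y_l\in\cdot\,]$, and let $w(l,y)=y$. The points $(l,\tr\prod_j\Phi_{\PSI_{l,i,j}})$ with $l\le\ell$ and $i\le K_l$ form a Poisson process $\eta$ with intensity $\alpha$. By \eqref{eq:Y},
\begin{equation}\label{eq:W}
W_\ell=\cL_w(\eta).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
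Let $\eta_n$ consist of the points $(|C|,\bar Z(C))$, where $C$ ranges over the cycles of $\G$ with $|C|\le\ell$. We claim that $\eta_n$ converges in distribution to a Poisson process. Under $\pr$ its intensity is $\alpha$. Under $\pr^*[\,\cdot\mid\sigma^*=\sigma_n]$ it is $w\alpha$, for any sequence $\sigma_n$ with $\rho_{\sigma_n}\to\bar\rho$.

Take a measurable $u$ with values in $[0,1]$. Let $m_r$ be the expected sum of $\prod_{i\le r}u(|C_i|,\bar Z(C_i))$ over ordered $r$-tuples of distinct cycles with $|C_i|\le\ell$. By the Mecke formula, such an expectation is the integral over the constraints involved against the product of their intensities \cite[Chapter~4]{LP}.

In both models each $k$-tuple carries constraints at rate $O(n^{1-k})$. So for fixed $j$,
\begin{equation}\label{eq:dense}
\text{the expected number of sets of $j$ constraints with fewer than $j(k-1)$ neighbours is $O(1/n)$.}
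\end{equation}
If two of the $C_i$ share a variable, then the union of all the $C_i$ has more edges than vertices as a bipartite multigraph. By \eqref{eq:dense}, such tuples contribute $O(1/n)$ to $m_r$.

Consider disjoint cycles of sizes $l_1,\dots,l_r$ with sum $j$. There are $(k(k-1))^j$ choices of the positions at which the cycles enter and leave their constraints, and $(1+o(1))n^{j(k-1)}$ choices of the variables. This describes each tuple $\prod_i2l_i$ times. Summing out the spins off the cycle shows that $\bar Z(C_i)$ is the trace of the product of the transition matrices along $C_i$. For independent weight functions from $P$ it is thus distributed as $Y_{l_i}$. Under $\pr$ the rate is $d/(kn^{k-1})$, so these tuples contribute
\[
\prod_{i\le r}\lambda_{l_i}\E[u(l_i,Y_{l_i})]+o(1).
\]
Planting $\sigma_n$ multiplies the integrand by $\prod_i\psi_{C_i}(\sigma_n)$. The spins of $j(k-1)$ random distinct variables are asymptotically independent and uniform. So this factor averages to $\prod_i\bar Z(C_i)+o(1)$, uniformly in the weight functions.

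Hence $m_r\to(\int u\dd\alpha')^r$, where $\alpha'=\alpha$ in the first model and $\alpha'=w\alpha$ in the second. By the Bonferroni inequalities, the partial sums of $\sum_r(-1)^rm_r/r!$ bound $\E\prod_{p\in\eta_n}(1-u(p))$ alternately from above and below. This expectation therefore tends to $\exp(-\int u\dd\alpha')$. On a compact metric space, convergence of these generating functionals implies convergence of the point processes in distribution \cite[Chapter~16]{Kallenberg}. The claim follows.

The variable $W_{n,\ell}$ is the same continuous function of $\eta_n$ as $W_\ell$ is of $\eta$, which proves (i). By \eqref{eq:W}, the Poisson process with intensity $w\alpha$ has density $W_\ell$ relative to $\eta$. Thus $\E^*[\varphi(W_{n,\ell})\mid\sigma^*]\to\E[W_\ell\varphi(W_\ell)]$ in probability. Since $g\le1$, \eqref{eq:g} and Proposition~\ref{prop:moments} give
\[
\E[\bar Z(\G)\varphi(W_{n,\ell})]=\E^*[g(\sigma^*)\varphi(W_{n,\ell})]\to c_1\E[W_\ell\varphi(W_\ell)],
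\]
which is (ii). Finally, apply \eqref{eq:dense} with $j=1,2$. Up to an event of probability $O(1/n)$, $\fS$ says that $\G$ has no $1$-cycle and, if $k=2$, no $2$-cycle. So (iii) also follows from the convergence of $\eta_n$.
\end{proof}

\section{The limiting distribution}\label{sec:limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By \eqref{eq:W} we have $\E[W_\ell]=1$. By \eqref{eq:pair}, \eqref{eq:Y} and Proposition~\ref{prop:KS},
\[
\ln\E[W_\ell^2]=\sum_{l\le\ell}\lambda_l\E[(Y_l-1)^2]=\sum_{l\le\ell}\frac{\tr((\kappa\Xi)^l)}{2l}\ \to\ -\frac12\ln\det(\id-\kappa\Xi)=\ln c_2.
\]

Write $\ln y=(y-1)-r(y)$. We have $0\le r(y)\le(y-1)^2(1+\ln^+(1/y))$. For $y\ge1$ this is clear, and for $y=1-x<1$ it follows from $r(y)=x^2\sum_{j\ge0}x^j/(j+2)$. The splitting expresses $\cK_l$ as a centred compound Poisson variable of variance $\lambda_l\E[(Y_l-1)^2]$, minus a non-negative variable of mean $\lambda_l\E[r(Y_l)]$. Hence
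\[
\E|\cK_l|\le\sqrt{a_l}+a_l,\qquad a_l=\lambda_l\,\E\big[(Y_l-1)^2\big(1+\ln^+(1/Y_l)\big)\big].
\]
The entries of $\Phi_{\PSI_1}$ are at least $\min_\tau\PSI_1(\tau)/q$, and those of the stochastic matrix $\Phi_{\PSI_2}\cdots\Phi_{\PSI_l}$ sum to $q$. Thus $Y_l\ge\min_\tau\PSI_1(\tau)$. Moreover, $\|A_1\|^2\le q$, so \eqref{eq:Y} and Cauchy-Schwarz give $(Y_l-1)^2\le q\|A_2\cdots A_l\|^2$. These two bounds involve independent weight functions. By {\bf LOG} and Proposition~\ref{prop:KS},
\[
a_l\le q\lambda_l\,\E\big[1+\max_\tau|\ln\PSI(\tau)|\big]\,\E\|A_2\cdots A_l\|^2=O\big((d/D)^l\big).
\]
Therefore $\sum_l\E|\cK_l|<\infty$.
\end{proof}

\end{document}
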